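# A short proof of the Ferber–Vu packing theorem, in the optimal range

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ferber and Vu proved that almost all edges of a random $k$-uniform hypergraph can be packed into perfect matchings once the expected degree exceeds a large power of $\log n$. We give a short, self-contained proof. It uses no nibble and no completion step, and it does not assume the Johansson–Kahn–Vu theorem or any other threshold theorem. It works whenever the expected degree is $\omega(\log n)$, the optimal range predicted by Ferber and Vu.

## 1. Introduction

Fix $k\ge 3$ and let $n\to\infty$ through multiples of $k$. The random hypergraph $H^k_{n,p}$ contains each $k$-subset of $[n]$ independently with probability $p$. Put
$$s=n/k,\qquad Q=\binom nk,\qquad D=Qp/s=\binom{n-1}{k-1}p .$$
Thus a perfect matching has $s$ edges, and $D$ is the expected degree.

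**Previous results.** Johansson, Kahn and Vu [8] proved that if $D\ge C\log n$, then $H^k_{n,p}$ has a perfect matching with high probability (whp). This now also follows from the threshold theorems of [5, 11]. Frieze and Krivelevich [6] found $(1-o(1))D$ edge-disjoint perfect matchings for $p\gg \log^2 n/n$.

Ferber and Vu [3] proved the same for $p\ge \log^{5k}s/s^{k-1}$, and proved the $k$-partite analogue for $p\ge\log^{4k}s/s^{k-1}$. They predicted that $D\gg\log n$ suffices. Fishelson [4] obtained that range assuming a conjectural local resilience version of [8]. I know of no earlier unconditional proof of that range, and of no earlier simplification of [3].

**Theorem.** *If $D/\log n\to\infty$, then whp $H^k_{n,p}$ contains $(1-o(1))D$ edge-disjoint perfect matchings. The same holds for the random $k$-partite $k$-uniform hypergraph with parts of size $s$, where $D=s^{k-1}p$.*

This contains both theorems of [3]. The range is optimal: for $D=O(\log n)$, it is standard that whp the minimum degree is at most $(1-\Omega(1))D$.

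**What is new.** The proof in [3] reduces to the partite model and builds almost perfect matchings by a nibble. It then controls their uncovered sets, tracks the exposure of every $k$-set, and completes each matching using [8].

We replace all of this by one loop. Keep a small pool of random edges. Read new random edges until $s$ of them have been accepted into the pool, and then remove a perfect matching. The acceptance rule guarantees that this matching exists and that the pool returns to *exactly* its initial distribution. The only estimate needed is that few edges are rejected (Lemma 2).

**Credit for ideas.** The weights $w(Y)$ below, and comparing them by exchanging one vertex at a time, come from [8] and Kahn [9]. Step 1 is the planting trick of [1], applied to the spread lemma in [10]. Edge-by-edge rejection couplings are familiar from work on random regular graphs and hypergraphs [2, 7]. Tran [12, Conjecture 4.1] conjectured for general spread measures that a logarithmic reserve need only be paid for once. No result from these papers is used.

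**Tools.** Besides the inequalities of Markov and Chebyshev, we use two standard bounds.

- *Chernoff.* A binomial variable with mean at most $\mu$ exceeds $2\mu$ with probability at most $e^{-\mu/3}$.
- *Hoeffding.* A sum of at most $\ell$ fixed numbers from $[0,\tau]$, taken with independent uniform signs, exceeds $\lambda\tau$ with probability at most $e^{-\lambda^2/(2\ell)}$, for any $\lambda>0$.

## 2. A pool with a planted matching

Let $d=d(n)$ be an integer with $d/\log n\to\infty$, and put $m=ds$. We allow repeated edges, and different copies count as different edges. A *$t$-matching* is a set of $t$ pairwise disjoint edges. It *avoids* a vertex set $Y$ if none of its edges meets $Y$.

Let $R$ consist of $m$ independent uniform $k$-sets. Independently, let $(f_1,\dots,f_s)$ be a uniform ordered partition of $[n]$ into $k$-sets. For $0\le t\le s$ put
$$M_t=\{f_1,\dots,f_t\},\qquad Z_t=R+M_t\quad\text{(multiset union)}.$$
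For $t<s$ and any $k$-set $Y\subseteq[n]$, define
$$w(Y)=\text{the number of $t$-matchings of $Z_t$ that avoid $Y$.}$$
Let $w^*$ be the maximum of $w$ over all $Q$ sets $Y$, and $\bar w$ its average. These depend only on $Z_t$, and both are positive.

**Lemma 1.** *Conditionally on $Z_t$:*

*(a) $M_t$ is distributed as a uniformly chosen $t$-matching of $Z_t$;*

*(b) for $t<s$, the probability that $f_{t+1}=Y$ is proportional to $w(Y)$.*

*Proof.* A *marked list* is a list of $m+t$ $k$-sets together with $t$ marked positions whose entries form a matching. Mark $t$ uniformly chosen positions, fill them with $f_1,\dots,f_t$, and fill the others with the edges of $R$. This gives a uniformly random marked list, whose entries form $Z_t$. Given the list, all its markings are equally likely, which proves (a).

Given $R$ and $M_t$, the set $f_{t+1}$ is uniform among the $\binom{n-kt}{k}$ sets avoided by $M_t$. So the probability in (b) is proportional to $\Pr(M_t\text{ avoids }Y\mid Z_t)$, and (a) finishes the proof. ∎

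**Lemma 2.** *There is a positive $\eta=\eta(n)\to0$ such that $\mathbb E[w^*/\bar w]\le1+\eta$ for all $0\le t<s$.*

We prove Lemma 2 in Section 4.

## 3. Proof of the theorem

Choose integers $d$ and $N$ with
$$\log n\ll d\ll N\ll\min\{D,\log^2n\},$$
where $a\ll b$ means $a/b\to0$. Consider an infinite stream of independent uniform $k$-sets. Put its first $m$ terms into a pool, and repeat the following round $N$ times.

1. For $t=0,\dots,s-1$, compute $w$ for the current pool, which has $m+t$ edges. Read new terms $Y$ of the stream, accepting each with probability $w(Y)/w^*$, until one is accepted. Add it to the pool.
2. Remove a uniformly chosen perfect matching from the pool and output it.

Suppose the pool has the law of $Z_t$, with $t<s$. The next accepted set has distribution proportional to $w$, so by Lemma 1(b) the new pool has the law of $Z_{t+1}$. Starting from $Z_0=R$, we therefore reach the law of $Z_s$, which always contains a perfect matching. By Lemma 1(a), removing a uniform one leaves a pool with the law of $R$. So every round is well defined and starts with the same distribution.

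Given the pool, the expected number of terms read for one acceptance is $w^*/\bar w$. By Lemma 2, the expected total number of rejections is at most $\eta Ns$. By Markov's inequality, whp there are at most $\sqrt\eta\,Ns$ rejections. Hence whp the first
$$b=\lceil(d+N+\sqrt\eta\,N)s\rceil=(1+o(1))Ns$$
terms contain $N$ perfect matchings, with no term used twice.

Since $k\ge3$, the probability that two of these $b$ terms coincide is at most $b^2/Q=o(1)$. Therefore

> $(*)$ a uniformly random sequence of $b$ distinct $k$-sets whp contains $N$ edge-disjoint perfect matchings.

Whp $H^k_{n,p}$ has $(1+o(1))Ds$ edges. Condition on their number, order them uniformly at random, and cut the order into $(1+o(1))D/N$ blocks of length $b$, discarding the remainder. Each block has the distribution in $(*)$. By Markov's inequality, whp all but an $o(1)$ fraction of the blocks contain $N$ edge-disjoint perfect matchings. This gives $(1-o(1))D$ matchings in total. ∎

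## 4. Proof of Lemma 2

Fix $t<s$. All estimates below are uniform in $t$ and in the choice of vertices and $k$-sets. Call an event *very likely* if it fails with probability $n^{-\omega(1)}$. Since $w^*/\bar w\le Q$ always, it suffices to show that very likely $\bar w\ge(1-o(1))w^*$. Put
$$B=\binom{m+t}{t},\qquad L=\Big(\frac d{\log n}\Big)^{1/5}\to\infty .$$

**Step 1: there are many matchings.** We claim that very likely
$$w^*\ge e^{-2n}B.\tag{1}$$

The number of sequences of $t$ disjoint $k$-sets is
$$\frac{n(n-1)\cdots(n-kt+1)}{k!^{\,t}}\ \ge\ Q^t\,\frac{n!}{n^n}\ \ge\ Q^te^{-n}.$$
So there are at least $e^{-n}BQ^{m+t}$ marked lists. Every $t$-matching avoids some $k$-set, so a list violating (1) has at most $Qw^*<Qe^{-2n}B$ markings. There are $Q^{m+t}$ lists, and $Z_t$ comes from a uniform marked list. Hence (1) fails with probability at most $Qe^{-n}$.

**Step 2: heavy edges contribute little.** For an edge $f$ of $Z_t$, let $w(Y,f)$ count the $t$-matchings that avoid $Y$ and contain $f$. Call $f$ *$Y$-heavy* if $w(Y,f)>Lw(Y)/d$. We claim that (1) implies, for every $Y$,
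$$\sum_{f\ Y\text{-heavy}}w(Y,f)=o(nw^*).\tag{2}$$

Since $\sum_f w(Y,f)=t\,w(Y)$, at most $td/L\le m/L$ edges are heavy. Put $h=\lceil 4n/\log L\rceil=o(n)$. Among all $B$ sets of $t$ edges of $Z_t$, the fraction containing at least $h$ heavy edges is at most
$$\binom thL^{-h}\le 2^ne^{-4n}\le e^{-3n}.$$
By (1), there are at most $e^{-n}w^*$ such sets. The sum in (2) counts heavy edges over all matchings that avoid $Y$. It is therefore at most $h\,w(Y)+te^{-n}w^*=o(nw^*)$.

**Step 3: exchanging one vertex.** We claim that very likely, for all $Y$, all $x\in Y$ and all $y\notin Y$,
$$w(Y)-w(Y-x+y)\ \le\ o(w^*)+\sum_{\substack{f\ Y\text{-heavy}\\ y\in f}}w(Y,f).\tag{3}$$

By a union bound it suffices to treat one triple $(Y,x,y)$. Put $Y'=Y-x+y$ and $U=Y\cup Y'$. For $v\in\{x,y\}$, let $E_v$ be the set of edges $f$ of $Z_t$ with $f\cap U=\{v\}$. Let $a_0$ count the $t$-matchings that avoid $U$. For $f\in E_x\cup E_y$, let $a_f$ count the $t$-matchings that contain $f$ and whose other edges avoid $U$. Then
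$$w(Y)=a_0+\sum_{f\in E_y}a_f,\qquad w(Y')=a_0+\sum_{f\in E_x}a_f,\tag{4}$$
and $a_f=w(Y,f)$ for $f\in E_y$.

Reveal $M_t$, and reveal each of the $m$ edges of $R$ only up to interchanging $x$ and $y$. This determines which edges belong to $E_x\cup E_y$. It also determines $a_0$ and every $a_f$, since these depend only on the edges avoiding $U$ and on the sets $f\setminus U$. By (4), it determines
$$\tau=\frac Ld\big(w(Y)+w(Y')\big).$$
Given this information, the edges of $R$ in $E_x\cup E_y$ fall into $E_x$ or $E_y$ according to independent fair coins.

The number of these edges is binomial with mean at most $2d$, so very likely it is at most $4d$. In that case, apply Hoeffding's inequality to the coins, with $\lambda=d/L^2$. The failure probability is at most $e^{-d/(8L^4)}=n^{-L/8}$. As $M_t$ contributes at most two further edges, very likely
$$\sum_{f\in E_y}\min(a_f,\tau)-\sum_{f\in E_x}\min(a_f,\tau)\ \le\ \Big(\frac d{L^2}+2\Big)\tau\ \le\ \Big(\frac2L+\frac{4L}d\Big)w^*=o(w^*).$$
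By (4), $w(Y)-w(Y')$ exceeds the left side by at most the sum of those $a_f$ with $f\in E_y$ and $a_f>\tau$. Each such $f$ is $Y$-heavy, because $\tau\ge Lw(Y)/d$. This proves (3).

**Step 4: exchanging all $k$ vertices.** Fix an outcome $Z_t$ satisfying (2) and (3). Average (3) over $y$. Each heavy edge is counted at most $k$ times, so (2) gives, for every $Y$ and $x\in Y$,
$$\frac1{n-k}\sum_{y\notin Y}w(Y-x+y)\ \ge\ w(Y)-o(w^*).\tag{5}$$

Start with a set of weight $w^*$. Replace its $k$ original vertices one at a time, each by a uniform vertex outside the current set. By (5), the final set has expected weight at least $(1-o(1))w^*$. It consists of the $k$ chosen vertices, so it equals any given $k$-set with probability at most $k!/(n-k)^k=(1+o(1))/Q$. Its expected weight is therefore at most $(1+o(1))\bar w$. Hence $\bar w\ge(1-o(1))w^*$. ∎

## 5. The partite model

For the second assertion of the theorem, let "$k$-set" mean a set with one vertex in each of the $k$ parts. Then $Q=s^k$, and still $D=Qp/s$. The proof is the same apart from the following counts.

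- In Lemma 1, the matching $M_t$ avoids $(s-t)^k$ sets.
- In Step 1, the number of sequences of $t$ disjoint $k$-sets is $\big(s(s-1)\cdots(s-t+1)\big)^k\ge Q^t(s!/s^s)^k\ge Q^te^{-n}$.
- In Steps 3 and 4, $y$ ranges over the other $s-1$ vertices in the part of $x$. The final set in Step 4 equals any given $k$-set with probability at most $(s-1)^{-k}=(1+o(1))/Q$.
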